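# A Universal Ceiling on Dark-Matter–Driven Black-Hole Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scalar dark matter with a repulsive $|\phi|^n$ interaction has a critical Bondi rate $\dot M_c$ that is independent of the ambient density. For $n=4$ it has been proposed as the origin of the supermassive black holes at $z\gtrsim7$. This rate is derived for a steady, spherical perfect fluid. We prove that it also limits the accretion of an arbitrary solution of the field equation, with no assumption of symmetry, stationarity or fluid behavior. A Schwarzschild black hole much larger than the Compton wavelength cannot absorb nonrelativistic dark matter at a mean rate above $\kappa\dot M_c$. For $n=4$, $\kappa=\sqrt2$ in general and $\kappa=1.018$ in spherical symmetry. For every $n\ge6$, $\kappa=1$, and exact solutions show that this is optimal. For $n=4$ we also obtain an explicit ceiling on every subextremal Kerr black hole. A scalar mass near $10^{-2}$ eV, previously found sufficient for early growth in an idealized flow, is thus close to the least that any halo permits.

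## I. Introduction

Quasars at $z\gtrsim7$ contain supermassive black holes (SMBHs) of about $10^9M_\odot$, too heavy to have grown from stellar seeds at the Eddington rate [1,2]. Chen and Lin [3] proposed that quartic self-interacting dark matter (SIDM) supplies the missing mass through

$$\dot M=\Gamma M+KM^2,\qquad K=64\pi\rho_B. \tag{1}$$

Here $\Gamma$ is the Eddington coefficient, and the density $\rho_B$ is fixed by the scalar mass and coupling. Since $K$ contains no halo parameter, they argued that a scalar mass $m\gtrsim10^{-2}$ eV turns $10M_\odot$ seeds into SMBHs in ordinary halos.

The second term is the cold limit of Michel's flow [4]. Frolov found it for the ghost condensate, which has the same equation of state, and left time dependence and strong inhomogeneity as open problems [5]. Brax, Cembranos and Valageas showed that the analogous flow of a real scalar selects the largest steady spherical flux [6]. Feng et al. obtained the coefficient in (1) for SIDM [7].

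Later studies relax one assumption at a time. They treat steady flow past a moving black hole [8], and steady rotating flow onto Kerr in an equatorial approximation [9]. Glavan, Vikman and Zlosnik kept the field gradients in the stationary spherical problem and found that they lower the rate [10]. Simulations show that repulsion saturates the density of a scalar cloud [11].

A virialized scalar halo, however, consists of interfering streams and vortices, and the results above do not bound the rate at which it feeds a black hole. In this Letter we derive such a bound from the nonlinear Klein–Gordon equation. We show that:

1. the critical rate, up to an explicit factor, is a ceiling for all field configurations;
2. exact solutions approach the critical rate, so the ceiling is sharp for $n\ge6$;
3. for $n=4$ a ceiling persists at every subextremal spin.

The proofs use radial multipliers of Morawetz type [12]. The new step is to take the radial momentum of a choked Bondi flow as the multiplier, which is what produces sharp constants.

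We treat the scalar as a classical test field. We take it to be complex, since this is the theory with the equation of state used in [3] (see [7,13]). The proof uses its conserved charge and does not cover a real scalar.

## II. $\phi^n$-SIDM and the accretion ceiling

With $G=c=\hbar=1$, the model is

$$\mathcal L=-\tfrac12\partial_\mu\bar\phi\,\partial^\mu\phi-\tfrac12m^2|\phi|^2-\frac{\lambda}{n!}|\phi|^n,\qquad \lambda>0,\quad n=4,5,\dots \tag{2}$$

Define

$$\sigma=\frac{n-2}{2},\qquad \phi_0^{\,n-2}=\frac{(n-1)!\,m^2}{\lambda},\qquad \rho_B=\frac{m^2\phi_0^2}{4},\qquad \varepsilon=\frac1{2Mm}.$$

For $n=4$, $\rho_B=3m^4/2\lambda$. For $M=10M_\odot$ and $m=10^{-2}$ eV, $\varepsilon<10^{-9}$. The critical flow has sonic radius $r_s=6\sigma M/(3\sigma-2)$ and rate

$$\dot M_c=64\pi c_n\rho_BM^2,\qquad c_n=\sqrt{\frac{\sigma}{\sigma+2}}\Big(\frac{3\sigma}{3\sigma-2}\Big)^{3/2}\Big(\frac{3\sigma-2}{\sigma+2}\Big)^{1/\sigma}. \tag{3}$$

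In particular $c_4=1$ and $c_6=3\sqrt3/4$.

Let $\tau=t+2M\ln(r/2M-1)$ be the ingoing time. We write $E$ for Killing energy and $Q$ for rest mass, meaning $m$ times the Noether charge. For the shell $2M\le r\le r_c$ and the interval $0\le\tau\le T$, define:

- $E_{\rm abs}$, the energy crossing the horizon;
- $E_{\rm in}$, the energy initially in the shell;
- $X$, the net inflow of $E-Q$ through $r=r_c$, with $X_+=\max(X,0)$.

**Theorem 1.** *Take $r_c$ and $\kappa$ from Table I. There is a constant $C$, depending only on $n$, such that for $\varepsilon\le1/C$ every solution that is smooth on the shell, including the future horizon, satisfies*

$$E_{\rm abs}\le\kappa\,\dot M_c\,T\,(1+C\varepsilon^{2/3})+10X_++C\,(E_{\rm in}+\rho_BM^3). \tag{4}$$

| $n$ | Symmetry assumed | $r_c$ | $\kappa$ |
|---|---|---|---|
| 4 | none | $3M$ | $\sqrt2$ |
| 5 | none | $3M$ | $(5/6)^{3/2}(8/5)^{2/3}\simeq1.04$ |
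| $\ge6$ | none | $r_s\le3M$ | $1$ |
| 4 | spherical | $4.9M$ | $1.018$ |
| 5 | spherical | $r_s=3.6M$ | $1$ |

*Table I. Constants in Theorem 1. Amplitude and time dependence are arbitrary in every row.*

The environment enters (4) only through $X$, the energy it delivers in excess of rest mass. Matter that is bound or marginally bound on average has $X\le0$. A halo with velocities $v\ll1$ supplies an excess of relative order $v^2$. Steady Michel flows that exceed $\dot M_c$ [7] do so because their energy per particle exceeds $m$.

For an isolated cloud, $X$ is controlled by the initial data.

**Corollary.** *Let $n=4$, and consider a smooth solution on the whole exterior with compactly supported data of energy $E_0$. Let $X_0$ be the initial value of $E-Q$ outside $r_c$. Then, for all $T$,*

$$X\le X_0+C\Big(\rho_BM^3+\sqrt{\rho_BM^3E_0}\Big). \tag{5}$$

The mechanism behind (4) is a momentum budget. At the horizon, the flux of radial momentum equals the flux of energy. Carrying a given flux of particles costs ram pressure if the flow is dilute, and repulsive pressure if it is dense. Angular motion cannot help inside the photon sphere, where the centrifugal force points inward. For $n\ge6$ the sonic radius lies in this region, so symmetry can be dropped at no cost.

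The next result shows that $\kappa$ cannot be replaced by a number below 1.

**Theorem 2.** *(a) Fix $\eta<1$ and let $\varepsilon$ be small enough. Every rate in $(0,\eta\dot M_c]$ is carried by a spherical solution $\phi\propto e^{-im\tau}$ that is smooth on $r\ge2M$. It is unique up to a phase, and it has $X=0$ and $|\phi|^2=O(r^{-3/2})$.*

*(b) For small $\varepsilon$, every smooth exterior solution $\phi\propto e^{-i\omega\tau}$ with $0<\omega\le m$, spherical or not, accretes at a rate of at most $\dot M_c(1+C\varepsilon^{2/3})$.*

The solutions in (a) are exact counterparts of the supersonic fluid flows of [5]. Together, (a) and (b) also recover the rate in (1) from field theory. Any regular spherical solution of frequency $m$ whose envelope is denser than free fall has a rate tending to $\dot M_c$ as $\varepsilon\to0$. This includes the Bondi envelope $|\phi|^2\propto1/r$ of the quartic model.

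## III. Rotating black holes

Let $n=4$ and $0\le a<M$. Write $\Delta=r^2-2Mr+a^2$, and let $r_+$ and $\Omega_H$ be the horizon radius and angular velocity. The shell now ends at the prograde photon orbit [14], the root $r_c\in(M,3M]$ of $2a\sqrt M=\sqrt{r_c}\,(3M-r_c)$. Put

$$p=\frac{r_c+M}{r_c-M},\qquad Y(r)=2Mr_+\Big(\frac r{r_+}\Big)^p.$$

A subscript $c$ on $Y$ or $\Delta$ denotes evaluation at $r_c$.

**Theorem 3.** *Let $\phi$ be smooth on $r_+\le r\le r_c$ in ingoing coordinates. Suppose the shell integrals of $|\phi|^2$, $|\phi|^4$ and the squared first derivatives at time $T$ are $o(T)$. Suppose also that for some $B\ge1$ and all large $T$, the absorbed energy, angular momentum and rest mass obey $E_{\rm abs}-\Omega_HJ_{\rm abs}\le BQ_{\rm abs}$. Then, for $\varepsilon\le1/C$ with $C=C(a/M,B)$,*

$$\limsup_{T\to\infty}\frac{Q_{\rm abs}}T\le\kappa\,\dot M_c\,(1+C\varepsilon^{2/3}),\qquad 
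\kappa=\frac{(B^2Y_c^2-r_c^2\Delta_c)^{3/2}}{3\sqrt3\,Mr_+(r_c^2+a^2)\Delta_c}. \tag{6}$$

Cold inflow that is not retrograde on average has $E_{\rm abs}\le Q_{\rm abs}$ and $J_{\rm abs}\ge0$. One can then take $B=1$, and (6) bounds the mass growth. Retrograde inflow with bounded specific angular momentum is covered by a larger $B$. Unlike the rate in [9], the bound involves no equatorial reduction and no steady state.

## IV. Growth equation and minimal scalar mass

We now apply the ceiling for $n=4$ to a nonrelativistic halo. This step makes the usual adiabatic approximation, holding $M$ fixed over intervals much longer than the light-crossing time. Its small parameter is $\rho_BM^2$, which is below $10^{-9}$ for $m\le10^{-2}$ eV and $M\le10^{10}M_\odot$. As in [3], baryons accrete at no more than the Eddington rate and mergers are ignored.

Equation (1) is replaced by $\dot M\le\Gamma M+\kappa KM^2$. With the transition mass $M_\star=\Gamma/K$, the time needed to grow from $M_0$ to $M$ obeys

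$$t\ge t_\kappa:=\frac1\Gamma\ln\frac{M(M_\star+\kappa M_0)}{M_0(M_\star+\kappa M)}\ge t_1-\frac{\ln\kappa}{\Gamma}. \tag{7}$$

Here $t_1$ is the time given by (1). No halo can therefore advance the growth curves of [3] by more than $\Gamma^{-1}\ln\kappa$.

We use the values underlying Table I of [3]:

$$\Gamma^{-1}=45\ {\rm Myr},\qquad \rho_B=2.2\times10^{-4}(m/{\rm eV})^{5/2}\ {\rm kg\,m^{-3}},\qquad M_\star=48.4\,(m/{\rm eV})^{-5/2}M_\odot.$$

Growth from $10M_\odot$ to $10^9M_\odot$ in the 660 Myr between $z=30$ and $z=7$ then requires

$$m\ge5.3\times10^{-3}\,\kappa^{-2/5}\ {\rm eV},\qquad R_{\rm sol}=\sqrt{\frac{\pi}{32\rho_B}}\le18\sqrt\kappa\ {\rm pc}. \tag{8}$$

Here $R_{\rm sol}$ is the radius of the self-gravitating soliton of the same field [6]. The bound on $R_{\rm sol}$ does not depend on the assumed relation between $\lambda$ and $m$. It excludes this growth channel for fields whose solitons form kiloparsec cores, at all the spins in Table II.

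| $a/M$ | $\kappa$ | Largest advance | Least $m$ | Largest $R_{\rm sol}$ |
|---|---|---|---|---|
| 0 | 1.41 | 16 Myr | $4.6\times10^{-3}$ eV | 21 pc |
| 0.5 | 3.9 | 61 Myr | $3.1\times10^{-3}$ eV | 35 pc |
| 0.9 | 24.2 | 143 Myr | $1.5\times10^{-3}$ eV | 87 pc |

*Table II. Equations (6)–(8) at fixed spin with $B=1$.*

The mass function is bounded in the same way. For any distribution of seeds, the number of black holes heavier than $M$ at time $t$ is at most the number of seeds heavier than $[e^{\Gamma t}/M+\kappa(e^{\Gamma t}-1)/M_\star]^{-1}$.

## V. Conclusion

The critical Bondi rate acts as an Eddington-like limit for repulsive scalar dark matter. It is enforced within a few horizon radii and holds for arbitrary field configurations. On Schwarzschild the limit is sharp for $n\ge6$. For $n=4$ the best constant lies between $1$ and $\sqrt2$, and its value remains open. The Kerr constant is not optimized and diverges at extremality. Whether a given halo supplies enough matter to reach the ceiling is a separate question.

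---

# Supplementary Material

We first derive exact balance laws and construct the multiplier. We then prove Theorem 1 with its corollary, followed by Theorems 2 and 3.

Lengths are measured in units of $2M$, energies in units of $128\pi\rho_BM^3$, and rates in units of $64\pi\rho_BM^2$. The field $\Phi=\phi/\phi_0$ obeys $\varepsilon^2\Box\Phi=\Phi+|\Phi|^{2\sigma}\Phi$. A prime denotes $d/dr$. The constants $C$ never depend on the solution, on $T$ or on $\varepsilon$.

## S1. Balance laws of $\phi^n$-SIDM

Set $f=1-1/r$, $dx=dr/f$ and $\psi=r\Phi$. On Schwarzschild,

$$\varepsilon^2(\psi_{tt}-\psi_{xx}-U\Delta_{S^2}\psi)+F_\varepsilon\psi+W|\psi|^{2\sigma}\psi=0, \tag{S1}$$

where $U=f/r^2$, $F_\varepsilon=f+\varepsilon^2f/r^3$ and $W=f/r^{2\sigma}$. With $\langle\cdot\rangle$ the average over the unit sphere, define

$$\nu=\langle|\psi|^2\rangle,\quad q=\tfrac1n\langle|\psi|^n\rangle,\quad k=\varepsilon^2\langle|\psi_t|^2\rangle,\quad b=\varepsilon^2\langle|\psi_x|^2\rangle,\quad l=\varepsilon^2\langle|\nabla_{S^2}\psi|^2\rangle,$$

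$$\varrho=-\varepsilon\langle{\rm Im}\,\bar\psi\psi_t\rangle,\qquad N=-\varepsilon\langle{\rm Im}\,\bar\psi\psi_x\rangle,\qquad S=\varepsilon^2\langle{\rm Re}\,\bar\psi_t\psi_x\rangle,$$

$$\mathcal V=\tfrac12Ul+\tfrac12F_\varepsilon\nu+Wq,\qquad e=\tfrac12(k+b)+\mathcal V,\qquad P=\tfrac12(k+b)-\mathcal V.$$

Thus $N$ and $S$ are the inward fluxes of rest mass and energy. We define all energies by the current $(e,S)$. It differs from the canonical current by derivatives of $\varepsilon^2f\nu/2r$, which change neither the total energy nor the horizon flux.

Multiplying (S1) by $i\bar\psi$, $\bar\psi_t$, $\bar\psi_x$ and $\bar\psi$ and taking real parts gives

$$\varrho_t=N_x,\qquad e_t=S_x,\qquad S_t=P_x+\tfrac12U_xl+\tfrac12F_{\varepsilon,x}\nu+W_xq, \tag{S2}$$

$$\tfrac12\varepsilon^2(\nu_{tt}-\nu_{xx})=k-b-Ul-F_\varepsilon\nu-nWq. \tag{S3}$$

By (S3), $P=b+\sigma Wq+\frac14\varepsilon^2(\nu_{tt}-\nu_{xx})$. Multiplying the last identity of (S2) by a function $h(r)$ therefore yields $\alpha_t-\beta_x=f\gamma$, with

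$$\alpha=hS+\tfrac14\varepsilon^2h_x\nu_t,\qquad \beta=hP+\tfrac14\varepsilon^2(h_x\nu_x-h_{xx}\nu),$$

$$\gamma=\mathcal R+\tfrac12hU'l,\qquad 
\mathcal R=-h'b+(hW'-\sigma h'W)q+\big(\tfrac12hF'+\varepsilon^2\Xi\big)\nu. \tag{S4}$$

Here $F=f$ and $\Xi=\frac12h(f/r^3)'+h_{xxx}/4f$. Note that $U'\ge0$ exactly when $r\le3/2$.

Expanding $\langle|\varepsilon\psi_x+iw\psi|^2\rangle\ge0$ for any real $w$, and applying Jensen's inequality, we have on the shell

$$b\ge2wN-w^2\nu,\qquad q\ge\frac{\nu^{\sigma+1}}{2\sigma+2},\qquad |\Xi|\le C\sum_{i=0}^3|h^{(i)}|. \tag{S5}$$

## S2. The choked flow as a multiplier

### A. A lower bound on the bulk term

We state the estimate in a form that also applies to Kerr. Let $F$ and $W$ be smooth on $[r_0,r_c]$ and vanish at $r_0$, with $F'\ge0$. Let $B,N_0>0$, and let $w>0$ solve the Bernoulli equation

$$w^2+F+Z=B^2,\qquad Z=W\,(N_0/w)^\sigma. \tag{S6}$$

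Put $\mu=\sigma Z/2w^2$. We call $w$ a *choked flow* if:

- $w$ is smooth on $[r_0,r_c)$ and analytic in $\sqrt{r_c-r}$ near $r_c$;
- $\mu(r_c)=1$;
- $Z'$ has a positive lower bound on $[r_0,r_c)$.

Such a flow has $w(r_0)=B$ and $w'<0$. It also satisfies $|w^{(i)}|\le C(r_c-r)^{-i}$ for $i\le3$, and $(1-\mu)^2\le C(r_c-r)$.

Let $\delta=\varepsilon^{2/3}$. Let $\chi$ decrease from 1 to 0 on $[r_c-2\delta,r_c-\delta]$ and be constant elsewhere, with $\chi'\propto(r-r_c+2\delta)^4(r-r_c+\delta)^4$ on that interval. Then $(\chi^{(i)})^2\le C\delta^{1-2i}|\chi'|$ for $i=1,2,3$. Define

$$h=\chi w,\qquad \zeta(r)=-2\int_{r_0}^rwh'\,dr,\qquad \bar w^2=\int|\chi'|w^2dr.$$

We have $h'\le0$ and $\bar w\ge w(r_c)$. Integration by parts gives $\zeta(r_c)=B^2+\bar w^2$.

**Lemma 1.** *For a choked flow, and any functions satisfying (S5) with $\nu\ge0$,*

$$\int_{r_0}^{r_c}\mathcal R\,dr\ge\int_{r_0}^{r_c}\zeta'N\,dr-\bar w^2N_0-C\varepsilon^{2/3}. \tag{S7}$$

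*Proof.* Put $u=w\nu/N_0$ and

$$\mathcal A=\tfrac12N_0\big(\chi Z'+\sigma|\chi'|Z\big),\qquad \mathcal D=N_0|\chi'|w^2(1-\mu)-\varepsilon^2N_0\Xi/w.$$

The coefficient of $q$ in (S4) equals $2\mathcal A(w/N_0)^{\sigma+1}\ge0$. Using (S5) and $(w^2+F)'=-Z'$, we obtain

$$\mathcal R\ge\zeta'N+\mathcal A\Big(\frac{u^{\sigma+1}}{\sigma+1}-u\Big)-\mathcal Du.$$

Since $\sigma\ge1$, Bernoulli's inequality for $(u^2)^{(\sigma+1)/2}$ gives

$$\frac{u^{\sigma+1}}{\sigma+1}-u\ge-\frac{\sigma}{\sigma+1}+\frac12(u-1)^2. \tag{S8}$$

Completing the square for $r<r_c-\delta$, beyond which all terms vanish, gives

$$\mathcal R\ge\zeta'N-\frac{\sigma}{\sigma+1}\mathcal A-\mathcal D-\frac{\mathcal D^2}{2\mathcal A}.$$

Because $\int\chi Z'dr=\int|\chi'|Z\,dr$, we have $\frac\sigma{\sigma+1}\int\mathcal A\,dr=N_0\int|\chi'|\mu w^2dr$. Also $|\Xi|\le C(r_c-r)^{-3}$. Hence

$$\int\Big(\frac{\sigma}{\sigma+1}\mathcal A+\mathcal D\Big)dr\le\bar w^2N_0+C\varepsilon^2\delta^{-2}.$$

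Finally, $\mathcal A\ge(\chi+|\chi'|)/C$ and $\Xi^2\le C(\chi+|\chi'|)(r_c-r)^{-6}$. Therefore

$$\int\frac{\mathcal D^2}{\mathcal A}\,dr\le C\delta+C\varepsilon^4\delta^{-5}.$$

All three errors are $O(\varepsilon^{2/3})$. ∎

### B. The choked flow on Schwarzschild

Take $r_0=B=1$. Equation (S6) is equivalent to

$$w^2=\frac{\sigma}{(\sigma+2\mu)r},\qquad g(\mu)=\Big(\frac{N_0}{j(r)}\Big)^\sigma, \tag{S9}$$

where

$$g(\mu)=\mu\Big(\frac{\sigma+2}{\sigma+2\mu}\Big)^{1+\sigma/2},\qquad j(r)=\sqrt{\frac\sigma{\sigma+2}}\;r^{3/2}\Big[\frac2{(\sigma+2)(r-1)}\Big]^{1/\sigma}.$$

Since $d\ln g/d\mu=\sigma(1-\mu)/[\mu(\sigma+2\mu)]$, the function $g$ increases on $[0,1]$ to a nondegenerate maximum $g(1)=1$. Thus $j(r)$ is the largest steady flux at radius $r$. It decreases to its minimum $j(r_s)=c_n$, which gives (3).

Choose $N_0=j(r_c)$. The ratio $N_0/c_n$ is the value of $\kappa$ in Table I. In the spherical quartic case it is $1.0179\ldots$, which the table rounds up.

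**Lemma 2.** *In every row of Table I, the root $\mu\in[0,1]$ of (S9) defines a choked flow.*

*Proof.* The root exists because $r_c\le r_s$, and it has $\mu(r_c)=1$. The function $j^{-\sigma}$ is analytic on $[1,r_c]$. Near $r_c$, $1-\mu$ is analytic in the square root of $1-(N_0/j)^\sigma$, which has a simple or double zero. This gives the required regularity.

It remains to bound $Z'$. Set $\xi=1/(r-1)$ and $z=\xi+1-3\sigma/2$, so that $z>0$ for $r<r_s$. We have $r(\ln j^\sigma)'=-z$ and $Z=2\mu/[(\sigma+2\mu)r]$. Differentiating (S9) gives

$$\frac{rZ'}{Z}=\frac z{1-\mu}-1. \tag{S10}$$

We claim that $\mu>1-z$ on $(1,r_c)$. This is clear for $z\ge1$. For $0<z<1$ it is equivalent to $\Lambda(z)<(N_0/c_n)^\sigma$, where $\Lambda(z)=g(1-z)(j/c_n)^\sigma$. Now $\Lambda(0)=1$ and

$$\frac{d\ln\Lambda}{dz}=z\Big[\frac1{\xi(1+\xi)}-\frac{\sigma}{(1-z)(\sigma+2-2z)}\Big].$$

For $n\ge5$ we have $\xi\ge5/4$, so the bracket is at most $\frac{16}{45}-\frac37<0$ and $\Lambda<1$. For $n=4$,

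$$\Lambda(z)=\frac{2(1-z)(z+3/2)^{3/2}}{(3-2z)^{3/2}(z+1/2)^{1/2}}.$$

Its maximum lies at $z=\frac72-\sqrt{10}$, where $\Lambda<1.0173<N_0$. This proves the claim, so $Z'>0$ in the interior.

At the horizon, $Z'=N_0^\sigma>0$. If $r_c<r_s$, then $Z'\to\infty$ at $r_c$. If $r_c=r_s$, then $n\ge5$, and expanding (S9) to second order gives

$$\frac{z^2}{(1-\mu)^2}\to\frac{\sigma\,\xi(1+\xi)}{\sigma+2}\ge\frac{135}{112}.$$

By (S10), $Z'$ again has a positive limit. ∎

## S3. Proof of Theorem 1 and the corollary

In the coordinates $(\tau,r)$ we have $\partial_t=\partial_\tau$ and $\partial_x=f\partial_r+r^{-1}\partial_\tau$. The energy and rest-mass densities on a slice, per unit $x$, are $\hat e=e-S/r$ and $\hat\varrho=\varrho-N/r$. In particular,

$$\hat e=\tfrac12\varepsilon^2\big\langle|\psi_t-\psi_x/r|^2+(1-r^{-2})|\psi_x|^2\big\rangle+\mathcal V\ge0. \tag{S11}$$

Define the shell integrals

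$$E_{\rm sh}=\int\hat e\,dx,\qquad Q_\zeta=\int\zeta\hat\varrho\,dx,\qquad I=\int(\alpha-\beta/r)\,dx.$$

Subscripts $H$ and $c$ denote values at the horizon and at $r_c$. At the horizon $\psi_x=\psi_t$, $\mathcal V=0$, $h=1$ and $h_x=h_{xx}=0$, so $\beta_H=S_H$. The balance laws become

$$\dot E_{\rm sh}=S_c-S_H,\qquad \dot Q_\zeta=(1+\bar w^2)N_c-\int\zeta'N\,dr,\qquad \dot I=-S_H+\int\gamma\,dr.$$

In every row of Table I, either $r_c\le3/2$ or $l=0$. Hence $\gamma\ge\mathcal R$. By Lemmas 1 and 2, the functional $\mathcal G=(1+\bar w^2)E_{\rm sh}-Q_\zeta-I$ obeys

$$\dot{\mathcal G}+\bar w^2S_H\le\bar w^2N_0+(1+\bar w^2)(S_c-N_c)+C\varepsilon^{2/3}. \tag{S12}$$

We next bound $\mathcal G$. Since $|S|\le\frac12(k+b)$,

$$\hat e\mp(S-P/r)=(1\pm r^{-1})\big[\tfrac12(k+b)\mp S\big]+(1\mp r^{-1})\mathcal V\ge0.$$

By (S11), both $|\hat\varrho|$ and $\frac12\varepsilon|\nu_t-\nu_x/r|$ are at most $\sqrt{2\hat e\nu}$. Moreover $0\le h\le1$, and $\zeta$, $\varepsilon|h_x|$ and $\varepsilon^2|h_{xx}|$ are at most $Cf$. It follows that

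$$|Q_\zeta+I|\le\int\big(\hat e+Cf\sqrt{\hat e\nu}+Cf\nu\big)dx\le(1+\bar w^2)E_{\rm sh}+C.$$

The last step uses Young's inequality, together with $\hat e\ge f\nu^{\sigma+1}/C$, $\int f\,dx=r_c-1$ and

$$\bar w^2\ge\frac{\sigma}{(\sigma+2)r_c}\ge\frac19.$$

Thus $-C\le\mathcal G\le4E_{\rm sh}+C$. Integrate (S12) over $[0,T]$ and divide by $\bar w^2$. Since $1+\bar w^{-2}\le10$, this gives (4). ∎

For the corollary, conservation gives $X=X_0+(Q_{\rm out}-E_{\rm out})(T)$, where "out" means $r>r_c$. Since $S_H\ge0$ and $\hat e\ge0$, we have $E_{\rm out}(T)\le E_0$. Let $R\ge2$ and $\omega=\sqrt{1-1/R}$. By (S11),

$$\hat e-\omega\hat\varrho\ge\frac{W\nu^{\sigma+1}}n-\frac12\Big(\frac1r-\frac1R\Big)\nu.$$

The right side is nonnegative for $r\ge R$, and is at least $-Cr^{1-1/\sigma}$ for $r_c\le r<R$. Integrating,

$$Q_{\rm out}-E_{\rm out}\le C\big(E_0/R+R^{2-1/\sigma}\big).$$

Taking $R=2(1+E_0)^{\sigma/(3\sigma-1)}$ gives $X\le X_0+C(1+E_0)^{(2\sigma-1)/(3\sigma-1)}$ for every $n$. For $n=4$ this is (5). ∎

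## S4. Stationary solutions: proof of Theorem 2

**(a)** Write $\psi=e^{-i(t+x)/\varepsilon}G(r)$. Then

$$\varepsilon^2(fG')'-2i\varepsilon G'=\big(1+\varepsilon^2r^{-3}+r^{-2\sigma}|G|^{2\sigma}\big)G.$$

The horizon is a regular singular point with exponents $0$ and $2i/\varepsilon$. There is therefore a unique smooth local solution with $G(1)=\sqrt{N_0}$. It has $S=N=N_0$, so $X=0$.

Let $0<N_0\le\eta c_n$. Equation (S9) now has a smooth root $\mu\le\mu_1(\eta)<1$ on all of $r\ge1$. The amplitude $A=|\psi|$ obeys

$$\varepsilon^2A_{xx}=N_0^2A^{-3}-(1-F_\varepsilon)A+WA^{2\sigma+1}.$$

Substituting $A=y\sqrt{N_0/w}$ and $ds=w\,dx$ gives

$$\varepsilon^2y_{ss}=y^{-3}-y+\frac{2\mu}\sigma(y^{2\sigma+1}-y)+\varepsilon^2\vartheta y,\qquad 
\vartheta=\frac{f/r^3-w^{1/2}(w^{-1/2})_{xx}}{w^2}.$$

Both $\mu$ and $\vartheta$ are smooth in $r$ and vanish at the horizon. At infinity, $\mu'=O(r^{-3\sigma/2})$ and $\vartheta'=O(r^{-2})$. Their total variations are thus bounded in terms of $\eta$ and $n$.

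Let $v(y)=\frac2\sigma\int_1^y(\tilde y^{2\sigma+1}-\tilde y)\,d\tilde y$ and

$$H=\tfrac12\varepsilon^2y_s^2+\tfrac12(y-y^{-1})^2-\mu v(y)-\tfrac12\varepsilon^2\vartheta(y^2-1).$$

Then $dH=-v\,d\mu-\frac12\varepsilon^2(y^2-1)\,d\vartheta$, and $H\to0$ at the horizon. The two middle terms of $H$ sum to $2(1-\mu)(y-1)^2+O(|y-1|^3)$. As long as $|y-1|$ stays below a small constant depending on $\eta$ and $n$, we therefore have

$$\varepsilon^2y_s^2+(y-1)^2\le C_\eta\,\varepsilon^2+C_\eta\int(y-1)^2|d\mu|.$$

Gronwall's inequality bounds the left side by a constant times $\varepsilon^2$. For small $\varepsilon$ the solution never leaves this neighborhood of $y=1$, so it is global. Finally, $|\Phi|^2=y^2N_0/(wr^2)=O(r^{-3/2})$.

**(b)** Here $N\ge0$ is constant, $S=(\omega/m)N\le N$, $k\le\nu$ and $\nu_t=0$. Equation (S3) gives

$$b+nWq\le\nu/r+\tfrac12\varepsilon^2\nu_{xx}.$$

Apply (S5) and (S8) with $w^2=\sigma/[(\sigma+2)r]$ and $u=w\nu/j$. This yields

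$$N\le j\big[1-\tfrac12(u-1)^2\big]+\frac{\varepsilon^2}{4w}\nu_{xx}.$$

Integrate against $|\chi'|\,dr$, with the cutoff placed at $r_s$. Integrate the last term by parts twice and complete the square in $u-1$. The result is

$$N\le c_n+C\big(\delta+\varepsilon^2\delta^{-2}+\varepsilon^4\delta^{-4}\big)\le c_n+C\varepsilon^{2/3}.\qquad∎$$

## S5. Kerr black holes: proof of Theorem 3

### A. Averaged identities

In Boyer–Lindquist coordinates let $\Sigma=r^2+a^2\cos^2\theta$ and

$$\hat R=\Delta\partial_r,\qquad \hat K=(r^2+a^2)\partial_t+a\partial_\varphi,\qquad \hat D=a\sin\theta\,\partial_t+\frac{\partial_\varphi}{\sin\theta}.$$

The vector field $\hat R$ is smooth at the future horizon, where it equals $\hat K$. The field equation is

$$\varepsilon^2\Big[\hat R^2-\hat K^2+\Delta\Big(\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+\hat D^2\Big)\Big]\Phi=\Delta\Sigma(1+|\Phi|^2)\Phi.$$

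Now let $\langle\cdot\rangle$ also average over ingoing time in $[0,T]$. With $V=\frac12|\Phi|^2+\frac14|\Phi|^4$, redefine

$$\nu=Y\langle|\Phi|^2\rangle,\qquad q=\tfrac14Y^2\langle|\Phi|^4\rangle,\qquad N=-\varepsilon\langle{\rm Im}\,\bar\Phi\hat R\Phi\rangle,$$

$$(b,k,l)=\frac{\varepsilon^2}Y\big\langle\big(|\hat R\Phi|^2,\ |\hat K\Phi|^2,\ |\Phi_\theta|^2+|\hat D\Phi|^2\big)\big\rangle,$$

$$P=\tfrac12(b+k-\Delta l)-\frac{\langle\Delta\Sigma V\rangle}Y,\qquad d=\frac{\varepsilon^2}{4Y}(\Delta\partial_r)^2\frac\nu Y.$$

The first two inequalities of (S5) still hold. At the horizon, $TP=E_{\rm abs}-\Omega_HJ_{\rm abs}$ and $TN=Q_{\rm abs}$.

Below we omit the terms coming from the two end times. They are $1/T$ times slice integrals of smooth currents, namely $T^\mu{}_\nu\hat R^\nu$, the charge current and currents built from $|\Phi|^2$ and its gradient. By hypothesis they vanish as $T\to\infty$, after integration against the fixed radial weights we use.

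With this convention $N$ is constant. Multiplying the field equation by $\partial_r\bar\Phi$ and by $\bar\Phi$ gives

$$(YP)'=2r\varepsilon^2\big\langle{\rm Re}\,\overline{\hat K\Phi}\,\Phi_t\big\rangle-(r-M)Yl-\langle(\Delta\Sigma)'V\rangle, \tag{S13}$$

$$k-b-\Delta l=Y^{-1}\big\langle\Delta\Sigma(|\Phi|^2+|\Phi|^4)\big\rangle-2d. \tag{S14}$$

### B. Geometry of the shell

Put $\varsigma=r_c/M\in(1,3]$. The photon-orbit equation gives

$$\Delta_c=\tfrac14M^2\varsigma(\varsigma-1)^2,\qquad r_+-M=\tfrac12M(\varsigma-1)\sqrt{4-\varsigma},\qquad p=2+\frac a{\sqrt{\Delta_c}}.$$

We have $\varsigma(3-\varsigma)\le2\sqrt{4-\varsigma}$, as one sees by treating $\varsigma\le2$ and $\varsigma\ge2$ separately. Hence

$$a\sqrt{\Delta_c}\le r_+(r_+-M)\le Mr_+. \tag{S15}$$

The concave function $r(r-M)-p\Delta-a\sqrt{\Delta_c}$ vanishes at $r_c$ and is nonnegative at $r_+$ by (S15). It is therefore nonnegative on the shell. Using $\Sigma\partial_t=\hat K-a\sin\theta\,\hat D$ and $\Sigma\ge r^2$, we find

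$$\begin{aligned}
2r\,{\rm Re}\,\overline{\hat K\Phi}\,\Phi_t&\le\frac2r|\hat K\Phi|^2+\frac{2a}r|\hat K\Phi||\hat D\Phi|
\le\frac pr|\hat K\Phi|^2+\frac{a\sqrt{\Delta_c}}r|\hat D\Phi|^2\\
&\le\frac pr|\hat K\Phi|^2+\Big(r-M-\frac{p\Delta}r\Big)|\hat D\Phi|^2.
\end{aligned}$$

Insert this in (S13), and use (S14) with $Y'/Y=p/r$. The result is

$$P=b+\frac{\langle\Delta\Sigma|\Phi|^4\rangle}{4Y}-d,$$

$$P'\le-\frac Y2\Big\langle\Big(\frac{\Delta\Sigma}{Y^2}\Big)'|\Phi|^2\Big\rangle-\frac{Y^2}4\Big\langle\Big(\frac{\Delta\Sigma}{Y^3}\Big)'|\Phi|^4\Big\rangle-\frac prd.$$

To remove the dependence on $\theta$, set

$$F=\frac{r^2\Delta}{Y^2},\qquad W=\frac{r_+^2(r^2+a^2)\Delta}{(r_+^2+a^2)Y^3}.$$

The function $r\Delta'/\Delta$ decreases to the value $4(p-1)\ge2p$ at $r_c$. Thus $\Delta/Y^2$ is nondecreasing, and $(\Delta\Sigma/Y^2)'\ge F'>0$. By (S15),

$$\frac{rW'}W\ge p-2-\frac{2a^2}{r^2+a^2}\ge\frac a{\sqrt{\Delta_c}}-\frac{a^2}{Mr_+}\ge0.$$

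The ratio $\Delta\Sigma/(Y^3W)$ is nondecreasing in $r$ and at least 1. We conclude that

$$P\ge b+Wq-d,\qquad P'\le-\tfrac12F'\nu-W'q-\frac prd. \tag{S16}$$

### C. The ceiling

Since $Y\ge r^2>\Delta$, we have $F<1\le B^2$. The function

$$j=\frac2W\Big(\frac{B^2-F}3\Big)^{3/2}$$

has a negative derivative on $(r_+,r_c]$. Take $N_0=j(r_c)$, which is the constant $\kappa$ of (6).

With $\sigma=1$, equation (S6) reads $g(\mu)=N_0/j$. Its root $\mu\in[0,1]$ has the regularity established in Lemma 2. Differentiating (S6) gives

$$(1-\mu)\frac{Z'}Z=\frac{W'}W+\frac{F'}{2w^2}>0.$$

Also $Z'(r_+)>0$, and $Z'\to\infty$ at $r_c$. The flow is therefore choked.

We have $BP(r_+)=-\int(hP)'dr$. Insert (S16), and integrate the resulting term $(h'+ph/r)\,d$ by parts twice. The boundary terms vanish because $\Delta(r_+)=0$. What remains of that term is $\varepsilon^2\Xi\nu$, with $\Xi$ obeying (S5). Lemma 1 now gives

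$$BP(r_+)\ge(B^2+\bar w^2)N-\bar w^2N_0-C\varepsilon^{2/3}-o(1).$$

The hypothesis is $P(r_+)\le BN$. Hence $N\le N_0(1+C\varepsilon^{2/3})+o(1)$, which is (6). ∎
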